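\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=(\roman*)}

\title{Nonexistence of uniformly most reliable graphs\\ for most numbers of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reliability $R_G(\rho)$ of a simple graph $G$ is the probability that $G$ stays connected when its edges fail independently, each with probability $\rho$. A \emph{uniformly most reliable graph} (UMRG) maximizes the reliability for all $\rho$ at once among the simple graphs with $n$ vertices and $m$ edges. Boesch conjectured in 1986 that a UMRG always exists. The published counterexamples are nearly complete or have bounded corank, so they account for a vanishing fraction of the pairs $(n,m)$. We prove that the conjecture fails most of the time: for every large $n$, more than three quarters of the values of $m$ admit no UMRG. In the ranges $m\le n^2/8$ and $n^2/5\le m\le n^2/4$, almost no value of $m$ admits one. We also exhibit $\Omega(n^2)$ consecutive values of $m$, none of which admits a UMRG.
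\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each edge of a simple graph $G$ fails with probability $\rho\in[0,1]$, independently of the others. The probability that the surviving edges form a connected spanning subgraph is the \emph{reliability} $R_G(\rho)$. Given $n$ vertices and $m$ edges, but not the value of $\rho$, one would like a graph that is best for every $\rho$. Following Boesch~\cite{Boesch}, we call $G$ a \emph{uniformly most reliable graph} (UMRG) if no simple graph with the same numbers of vertices and edges has larger reliability at any $\rho$. Let $\mathcal C_{n,m}$ be the class of connected simple graphs with $n$ vertices and $m$ edges, where $n-1\le m\le\binom n2$. Its \emph{corank} is $m-n+1$ and its \emph{density} is $m/\binom n2$.

UMRGs are known to exist at both ends of the range of $m$. There is one in every class of corank at most $4$; see Boesch, Li and Suffel~\cite{BLS}, Wang~\cite{Wang}, and the correction by Landgren and Steif~\cite{LS}. There is also one whenever $m\ge\binom n2-\lfloor n/2\rfloor$, by a theorem of Kelmans~\cite{Kelmans}, and in some further nearly complete classes~\cite{Archer}. Boesch proposed that the same happens in between.

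\begin{conjecture}[Boesch~\cite{Boesch}]\label{conj}
Every nonempty class $\mathcal C_{n,m}$ contains a UMRG.
\end{conjecture}

The conjecture is false, but its infinite families of counterexamples also lie at the two ends. Those of Kelmans~\cite{Kelmans}, Myrvold et al.~\cite{Myrvold}, and Brown and Cox~\cite{BC} have $m\ge\binom n2-n$. Romero and Safe~\cite{RS} found the first counterexamples of corank $5$, and Romero~\cite{Romero} then showed that only finitely many UMRGs have this corank. Brand, Cohen, Haber and Barzel~\cite{Brand} found infinite families with other fixed coranks. For a given $n$, these results cover $O(n)$ of the roughly $n^2/2$ classes. They leave open the possibility that Conjecture~\ref{conj} holds for almost all classes.

Our main result, Theorem~\ref{thm:main}, shows that a typical class is a counterexample. As $n\to\infty$, the proportion of classes $\mathcal C_{n,m}$ with no UMRG is at least $0.7675-o(1)$. Among the classes with density in $[0,1/4]\cup[2/5,1/2]$, the proportion tends to $1$. In addition, Theorem~\ref{thm:window} shows that, for large $n$, no class at all with density in $[0.4005,0.401]$ contains a UMRG. We know of no earlier nonexistence result for densities bounded away from $0$ and $1$. We do not prove that the overall proportion tends to $1$; see Remark~\ref{rem:open}.

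The proofs in~\cite{RS,Romero} identify the best graph near $\rho=0$ and then beat it near $\rho=1$. At intermediate densities we cannot identify either optimum, so our strategy is to derive incompatible properties of a hypothetical UMRG $G$. First, $G$ must be almost regular. Second, optimality at fixed $\rho$ forces $G$ to have as many edges as possible between vertices of different degrees and, subject to this, to minimize a weighted count of paths and triangles. Third, optimality when $1-\rho$ has order $1/n$ forces $G$ to minimize asymptotically its numbers of closed walks of lengths $3,4,5,\ldots$, in this order. The second condition is sensitive to the remainder of $2m$ modulo $n$, whereas the third is not. For most remainders they cannot both hold.

Section~\ref{sec:basic} fixes the terminology, and Section~\ref{sec:background} states the earlier results that we use. Section~\ref{sec:prelim} constructs graphs for comparison and estimates their reliability. The three necessary conditions are proved in Section~\ref{sec:necessary} and shown to conflict in Section~\ref{sec:conflict}. The two theorems follow in Section~\ref{sec:main}.

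\section{Basic definitions}\label{sec:basic}

All graphs are finite and simple, and logarithms are natural. For a graph $F$, we write $\overline F$ for its complement, $A_F$ for its adjacency matrix, $d_F(v)$ for the degree of $v$, and $\Gamma_F(v)$ for the set of neighbors of $v$. The numbers of edges inside $S$ and between disjoint sets $S,S'$ are $e_F(S)$ and $e_F(S,S')$. The numbers of triangles and spanning trees are $T(F)$ and $t(F)$. The number of sets of $k$ edges whose removal disconnects $F$ is $\mu_k(F)$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix, and $\{s\}=s-\lfloor s\rfloor$.

Given a class $\mathcal C_{n,m}$, write
\[ 2m=nd+h,\qquad 0\le h<n. \]
The \emph{position} of the class is the point $(d/n,h/n)$ of the unit square. Fix a set $V$ of $n$ vertices and a partition of $V$ into sets $L$ and $H$ with $|H|=h$. A graph on $V$ is \emph{admissible} if the vertices of $L$ have degree $d$ and those of $H$ have degree $d+1$.

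A \emph{dense sequence} is a sequence of classes with $n\to\infty$ whose positions converge to a point $(\delta,\eta)$ with $0<\delta<1$. We put
\[ \alpha=\min\{\eta,1-\eta\},\qquad \beta=1-\delta. \]
If $\alpha<1/2$, then $M$ denotes the smaller of $L$ and $H$, and $N$ the larger. A point $(\delta,\eta)$ is \emph{excluded} if it is not the limit of a dense sequence in which every class contains a UMRG.

Whenever a dense sequence is given, ``a graph'' means one graph on $V$ for each class of the sequence, and $n$ is assumed to be large. Our arguments are by contradiction, so we pass to subsequences freely. In particular, for each graph $F$ under consideration, we assume that the limits
\[ \tau_j(F)=\lim \tr(A_F^j)/d^j \]
exist. Two graphs are \emph{close} if they differ in $o(n^2)$ edges. A graph $F$ is \emph{expanding} if there is a constant $\kappa>0$ such that $e_F(S,V\setminus S)\ge\kappa n^2$ whenever $d/2\le|S|\le n-d/2$. An expanding admissible graph is a \emph{rival}. Passing to a close graph preserves expansion and each $\tau_j$ with $j\ge3$.

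\begin{definition}
A \emph{pattern} consists of positive \emph{masses} $a_1,\ldots,a_\ell$ with sum $1$ and \emph{densities} $w_{ij}=w_{ji}\in[0,1]$ such that $\sum_jw_{ij}a_j=\delta$ for every $i$. It is \emph{connected} if the pairs $ij$ with $w_{ij}>0$ form a connected graph on $\{1,\ldots,\ell\}$. Its \emph{spectrum} is that of the matrix $(w_{ij}a_j/\delta)$. Let $V$ be partitioned into \emph{parts} $V_i$ of sizes $(a_i+o(1))n$, and let $B$ be the $n\times n$ matrix equal to $w_{ij}$ on $V_i\times V_j$. A graph $F$ \emph{follows} the pattern, with these parts, if $\|A_F-B\|=o(n)$.
\end{definition}

If $F$ follows a pattern, then so does every graph close to $F$. Moreover, $B$ determines the eigenvalues of $A_F$ up to $o(n)$, all the numbers $e_F(S,S')$ up to a uniform $o(n^2)$, the numbers of triangles with vertices in given parts up to $o(n^3)$, and each $\tau_j(F)$ with $j\ge3$. We use these standard facts without further comment.

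\section{Background}\label{sec:background}

This section collects the results on which our proofs depend. The first comes from examining the reliability polynomial at the ends of $[0,1]$.

\begin{theorem}[see Brown and Cox~\cite{BC}]\label{thm:ends}
Among the graphs with its numbers of vertices and edges, a UMRG minimizes $(\mu_0,\mu_1,\ldots,\mu_m)$ lexicographically and maximizes the number of spanning trees.
\end{theorem}

We need four facts about triangles.

\begin{theorem}[Goodman~\cite{Goodman}]\label{thm:goodman}
The sum $T(F)+T(\overline F)$ depends only on the degree sequence of $F$.
\end{theorem}

\begin{theorem}[Chase~\cite{Chase}]\label{thm:chase}
A graph with maximum degree at most $r-1$ and $qr+b$ vertices, where $0\le b<r$, has at most $q\binom r3+\binom b3$ triangles.
\end{theorem}

\begin{theorem}[Andr\'asfai, Erd\H os and S\'os~\cite{AES}]\label{thm:aes}
A triangle-free graph with $n$ vertices and minimum degree greater than $2n/5$ is bipartite.
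\end{theorem}

\begin{theorem}[Ruzsa and Szemer\'edi~\cite{RuSz}]\label{thm:removal}
A graph with $n$ vertices and $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
\end{theorem}

Finally, we need two facts about trees. In a graph of maximum degree $\Delta$, each vertex lies in at most $(\ee\Delta)^{j-1}$ subtrees with $j$ vertices; see~\cite{BCKL}. Also, let $F$ be a connected graph with $m$ edges and diagonal matrix of degrees $D$, and let $1=y_1>y_2\ge\cdots\ge y_n$ be the eigenvalues of $D^{-1/2}A_FD^{-1/2}$. The matrix-tree theorem takes the following form; see~\cite{Chung}:
\begin{equation}\label{eq:trees}
t(F)=\frac{\prod_vd_F(v)}{2m}\prod_{i\ge2}(1-y_i).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Fix a dense sequence. In this section we show that every connected pattern is followed by a rival (Lemma~\ref{lem:realize}). We then express the reliability of a rival in terms of its small subgraphs (Proposition~\ref{prop:estimate}).

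\subsection{Construction of rivals}

\begin{lemma}\label{lem:repair}
If $\sum_v|d_F(v)-d|=o(n^2)$, then $F$ is close to an admissible graph.
\end{lemma}
\begin{proof}
Add or delete $o(n^2)$ edges so that there are exactly $m$. If some vertex $u$ has more than its prescribed degree, then some vertex $v$ has less. The prescribed degrees differ by at most one, so $u$ has larger degree than $v$. Hence some vertex $w\ne v$ is adjacent to $u$ but not to $v$. Replacing $uw$ by $vw$ reduces the total deviation from the prescribed degrees by $2$. The process ends after $o(n^2)$ such \emph{moves}.
\end{proof}

\begin{lemma}\label{lem:realize}
Fix a connected pattern and parts of the corresponding sizes.
\begin{enumerate}
\item Every graph that follows the pattern is expanding, and some rival follows it.
\item Suppose that $0<\alpha<1/2$ and $\alpha<\beta$, that $M$ is a union of parts, and that $B$ vanishes on $M\times M$. Then the rival can be chosen so that $M$ is independent.
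\end{enumerate}
\end{lemma}
\begin{proof}
If $|S\cap V_i|=s_in$, then $\sum_{i,j}w_{ij}s_i(a_j-s_j)\,n^2+o(n^2)$ edges leave $S$. For $0\le s_i\le a_i$, connectedness shows that this sum vanishes only if $s_i=0$ for all $i$ or $s_i=a_i$ for all $i$. Expansion follows by compactness.

Choose edges independently with the probabilities given by $B$. The expectation of $\tr(A_F-B)^4$ is $O(n^3)$, so some outcome $F$ follows the pattern. Applying $A_F-B$ to the all-ones vector shows that $F$ satisfies the hypothesis of Lemma~\ref{lem:repair}. This proves (i).

In (ii), the set $M$ is independent in $F$. Since $|N|>d+1$, we can first correct the degrees in $M$ by adding or deleting edges between $M$ and $N$. We have $2e_F(N)=((1-2\alpha)\delta+o(1))n^2$ and $0<(1-2\alpha)\delta<(1-\alpha)^2$. We can therefore correct the total number of edges by changes inside $N$. All remaining moves have $u,v\in N$, so they keep $M$ independent.
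\end{proof}

\subsection{An estimate for the reliability}

Let $F$ be admissible and let $0<\rho<1$. Put
\[ p=1-\rho,\qquad x=p/\rho,\qquad c=-d\log\rho,\qquad z_v=\frac{\rho^{d_F(v)}}{1-\rho^{d_F(v)}},\qquad \Lambda=\sum_v\log\bigl(1-\rho^{d_F(v)}\bigr). \]
Note that $\Lambda$ is the same for all admissible graphs. A nonempty set of at most $d/2$ vertices is \emph{small}. Regard each edge as two opposite arcs. For a small set $C$ with $|C|\ge2$, let
\[ \zeta(C)=\prod_{v\in C}z_v\sum_{D}x^{|D|}, \]
where $D$ runs over the sets of arcs of $F[C]$ that make $C$ strongly connected. With all sums restricted to such sets $C$, define
\[ Z_j=\sum_{|C|=j}\zeta(C),\qquad Z=\sum_{j\ge2}Z_j,\qquad Z^*=\sum_{C\cap C'\ne\emptyset}\zeta(C)\zeta(C'). \]
The last sum is over ordered pairs and includes $C=C'$.

\begin{proposition}\label{prop:estimate}
There is a constant $c_0$ such that the following hold uniformly for $c\ge c_0$.
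\begin{enumerate}
\item $Z_j\le(n/d)(12c\,\ee^{-c/2})^j$ for all $j\ge2$. Moreover, $Z\le1/4$ and $Z^*=O(1/n)$.
\item $\log R_F(\rho)\le\Lambda-Z+O(Z^*+\ee^{-4c}/n)$.
\item If $F$ is expanding, then $\log R_F(\rho)=\Lambda-Z+O(Z^*+\ee^{-4c}/n)$.
\end{enumerate}
The constant $c_0$ depends only on $\delta$ and, in {\upshape(iii)}, on $\kappa$.
\end{proposition}

The proof uses the classical equivalence between undirected and directed reliability~\cite{BP}, which Biskup, Chayes and Smith~\cite{BCS} applied to complete graphs. It also uses the fact that overlapping sinks exclude each other, which underlies the algorithm of Guo and Jerrum~\cite{GJ}.

\begin{proof}
We consider two experiments. In the first, each edge survives with probability $p$, and $\mathcal A$ is the event that no component is small. In the second, each arc survives independently with probability $p$. A \emph{sink} is a vertex set that is strongly connected by surviving arcs and that no surviving arc leaves. Distinct sinks are disjoint. Let $\mathcal B$ be the event that no sink is small.

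We will use two bounds repeatedly. At least $d|C|/2$ edges leave a small set $C$. Also, $p\le c/d$ gives $\ee(d+1)p\le6c$, and hence
\begin{equation}\label{eq:subtrees}
\sum_{C\ni v,\ |C|=j}t(F[C])\,p^{j-1}\le(6c)^{j-1}\qquad\text{for each vertex $v$}.
\end{equation}

\emph{Step 1: proof of (i).} Condition the second experiment on the absence of one-vertex sinks, an event of probability $\ee^{\Lambda}$. The sets of surviving arcs out of different vertices remain independent. By the definition of $\zeta$, the event $E_C$ that $C$ is a sink now has probability $\zeta(C)$.

Let $v\in C$ and $|C|=j$. If $C$ is a sink, then a spanning tree of $F[C]$ directed towards $v$ survives, an arc from $v$ into $C$ survives, and all arcs leaving $C$ fail. These three requirements involve disjoint sets of arcs. The conditioning contributes a factor of at most $2^j$, so $\zeta(C)\le 2^j\,t(F[C])p^{j-1}\cdot jp\cdot\ee^{-cj/2}$. By~\eqref{eq:subtrees},
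\[ \sum_{C\ni v,\ |C|=j}\zeta(C)\le\frac jd\,(12c\,\ee^{-c/2})^j. \]
Summing over $v$ bounds $Z_j$, and then $Z$. Summing over $j$ gives $\sum_{C\ni v}\zeta(C)=O(1/n)$, so $Z^*\le\sum_v(\sum_{C\ni v}\zeta(C))^2=O(1/n)$.

\emph{Step 2: the probability of $\mathcal B$.} Keep the conditioning and list the small sets of size at least $2$ in some order. Let $\mathcal N_C$ be the event that no set listed before $C$ is a sink. Let $\mathcal N'_C$ be the event that no set listed before $C$ and disjoint from $C$ is a sink. Then $E_C\cap\mathcal N_C=E_C\cap\mathcal N'_C$, and $E_C$ is independent of $\mathcal N_C'$. Put $s_C=\sum_{C'\cap C\ne\emptyset}\zeta(C')$. Since $\Prob(\mathcal N_C)\ge1-Z\ge3/4$ and $0\le\Prob(\mathcal N'_C)-\Prob(\mathcal N_C)\le s_C$,
\[ \Prob(E_C\mid\mathcal N_C)=\zeta(C)\frac{\Prob(\mathcal N'_C)}{\Prob(\mathcal N_C)}=\zeta(C)(1+O(s_C)). \]
This probability is at most $1/3$. Multiplying the complementary probabilities and removing the conditioning, we obtain
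\begin{equation}\label{eq:B}
\log\Prob(\mathcal B)=\Lambda-Z+O(Z^*),\qquad \Prob(\mathcal B)\ge\tfrac34\ee^\Lambda\ge2^{-n-1}.
\end{equation}

\emph{Step 3: comparison of $\mathcal A$ and $\mathcal B$.} For $S\subseteq V$, let
\[ W(S)=\sum_{\mathcal P}(-1)^{|\mathcal P|}\,\Prob(\text{every member of $\mathcal P$ is a component}), \]
where $\mathcal P$ runs over the partitions of $S$ into small sets. Define $W'(S)$ in the same way with sinks. By inclusion--exclusion, $\Prob(\mathcal A)=\sum_SW(S)$ and $\Prob(\mathcal B)=\sum_SW'(S)$.

If $U$ is small, then $\sum_{S\subseteq U}W(S)$ is the probability that every vertex of $U$ has a surviving path to $V\setminus U$. The same holds for $W'$ with directed paths. These two probabilities are equal. Indeed, grow the set of vertices known to reach $V\setminus U$ by testing, one at a time, the untested edges (respectively, arcs) that enter it. The two processes have the same law. M\"obius inversion now gives $W(S)=W'(S)$ whenever $|S|\le d/2$.

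For larger $S$, put $b(C)=t(F[C])p^{|C|-1}\ee^{-c|C|/4}$. An edge leaves at most two members of $\mathcal P$. Hence, in both experiments, the probability attached to $\mathcal P$ is at most $\prod_{C\in\mathcal P}b(C)$. For large $c$, inequality~\eqref{eq:subtrees} gives $\sum_{C\ni v}b(C)\ee^{c|C|/8}\le1$. Therefore
\[ |\Prob(\mathcal A)-\Prob(\mathcal B)|\le2\ee^{-cd/16}\prod_{C\text{ small}}\bigl(1+b(C)\ee^{c|C|/8}\bigr)\le2\ee^{n-cd/16}. \]

\emph{Step 4: conclusion.} Clearly $R_F(\rho)\le\Prob(\mathcal A)$. If $F$ is expanding, a union bound over cuts also gives $\Prob(\mathcal A)-R_F(\rho)\le2^n\rho^{\kappa n^2}\le2^n\ee^{-\kappa cn}$. Divide this bound and that of Step~3 by $\Prob(\mathcal B)\ge2^{-n-1}$. If $c_0$ is large, both quotients are at most $\ee^{-\kappa'cn}\le\ee^{-4c}/n$ for some constant $\kappa'>0$. Assertions (ii) and (iii) follow from~\eqref{eq:B}.
\end{proof}

\section{Necessary conditions for uniform optimality}\label{sec:necessary}

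In this section and the next, we consider a dense sequence in which each class contains a UMRG $G$. We compare $G$ with its rivals in three ranges of $\rho$.

\subsection{Degrees}

\begin{lemma}\label{lem:admissible}
After relabeling its vertices, $G$ is admissible.
\end{lemma}
\begin{proof}
Let $F$ be a rival that follows the pattern with a single part. If $2\le|S|\le d/2$, then at least $|S|(d-|S|+1)>d$ edges of $F$ leave $S$. Since $F$ is expanding, it follows that $\mu_k(F)=0$ for $k<d$ and $\mu_d(F)=n-h$. By Theorem~\ref{thm:ends}, $G$ has minimum degree at least $d$ and at most $n-h$ vertices of degree $d$. Its degrees add up to $nd+h$, which proves the lemma.
\end{proof}

\subsection{Edges, paths and triangles}

Give the vertices of $L$ weight $1+x$ and those of $H$ weight $1$. The weight of a subgraph is the product of the weights of its vertices. Let $P_x(F)$ be the total weight of the three-vertex paths of $F$, induced or not, and let $T_x(F)$ be the total weight of its triangles. Put
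\[ \Psi_x(F)=x^4P_x(F)+(2x^3+6x^4+6x^5+x^6)\,T_x(F). \]

\begin{proposition}\label{prop:local}
If $F$ is a rival, then $e_G(L,H)\ge e_F(L,H)$. If equality holds and $n^{-1/2}\le x=O(1)$, then $\Psi_x(G)\le\Psi_x(F)+o(n^{-3})$.
\end{proposition}
\begin{proof}
For such $x$, the number $c=d\log(1+x)$ is $O(n)$ and $\Omega(\sqrt n)$, so $\ee^{-c}$ is smaller than every power of $1/n$. For fixed $j$ we have $Z_j=O(n^j\ee^{-jc})$. Using Proposition~\ref{prop:estimate}(i) for $j\ge8$, we see that both $\sum_{j\ge4}Z_j$ and $Z^*\le Z^2$ are at most $n^{O(1)}\ee^{-4c}$. Thus $R_G(\rho)\ge R_F(\rho)$ implies
\begin{equation}\label{eq:Z23}
Z_2(G)+Z_3(G)\le Z_2(F)+Z_3(F)+n^{O(1)}\ee^{-4c}.
\end{equation}
Let $z_L$ and $z_H$ be the values of $z_v$ for degrees $d$ and $d+1$; then $z_L-z_H\ge p\,\ee^{-c}$. Since $Z_2$ is the sum of $x^2z_uz_v$ over all edges $uv$, and $2z_uz_v=z_u^2+z_v^2-(z_u-z_v)^2$,
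\[ Z_2(G)-Z_2(F)=\tfrac12x^2(z_L-z_H)^2\bigl(e_F(L,H)-e_G(L,H)\bigr). \]
As $Z_3=O(n^3\ee^{-3c})$, taking $x=1$ in~\eqref{eq:Z23} proves the first assertion.

The strongly connected sets of arcs contribute $x^4$ on an induced path and $2x^3+9x^4+6x^5+x^6$ on a triangle. A triangle contains three paths, and $1+x=1/\rho$. Hence $Z_3=\rho^{3(d+1)}\Psi_x+O(n^3\ee^{-4c})$, and the second assertion follows from~\eqref{eq:Z23}.
\end{proof}

When $M$ is independent in $F$, we write $f_F(v)=|\Gamma_F(v)\cap M|$ and $Q(F)=\sum_{v\in N}f_F(v)^2$.

\begin{corollary}\label{cor:local}
Suppose that $0<\alpha<1/2$ and that $M$ is independent in some rival $F$. Then $M$ is independent in $G$, and the following assertions hold.
\begin{enumerate}
\item If $T(F)=o(n^3)$, then $Q(G)\le Q(F)+o(n^3)$.
\item If $T(F)=O(n^2)$, then $T(G)\le T(F)+o(n^2)$.
\item $T(G[L])\le T(F[L])+o(n^3)$.
\end{enumerate}
\end{corollary}
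\begin{proof}
The number of edges between $L$ and $H$ is at most the sum of the degrees in $M$, with equality exactly when $M$ is independent. So $M$ is independent in $G$ and the second part of Proposition~\ref{prop:local} applies.

Count paths by their middle vertex. The contribution of a vertex of $M$ is the same in $F$ and $G$. That of a vertex $v\in N$ is a quadratic polynomial in $f(v)$ with leading coefficient $\omega x^2/2$, where $\omega$ is the weight of $v$. Since $\sum_{v\in N}f(v)$ is the same in both graphs,
\[ P_x(G)-P_x(F)=\tfrac12\omega x^2\bigl(Q(G)-Q(F)\bigr). \]
Taking $x=1$ gives (i). For $x=n^{-1/2}$, the path terms of $\Psi_x(G)$ and $\Psi_x(F)$ differ by $O(x^6n^3)$, while each triangle contributes $2x^3(1+O(x))$. Dividing by $2x^3$ gives (ii). Finally, for $x\ge1$ we have $\Psi_x(F)=x^9T(F[L])+O(x^8n^3)$ with an absolute implied constant, and likewise for $G$. Taking $x$ to be an arbitrarily large constant gives (iii).
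\end{proof}

\subsection{Closed walks}

Our third condition is an asymptotic form of trace-minimality. This notion is due to \'Abrego et al.~\cite{Abrego}; for its relation to spanning trees, see~\cite{PR,RP}.

\begin{proposition}\label{prop:walks}
If $F$ is a rival, then $(\tau_3(G),\tau_4(G),\ldots)$ is lexicographically at most $(\tau_3(F),\tau_4(F),\ldots)$.
\end{proposition}
\begin{proof}
Fix $c\ge c_0$, let $\rho=\ee^{-c/d}$, and put $\lambda=c/(\ee^c-1)$. Then $x=O(1/n)$ and $xz_v=(\lambda+o(1))/d$. A strongly connected digraph on $j\ge2$ vertices has at least $j$ arcs, with equality only for a directed cycle. For fixed $j$, the digraphs with more arcs contribute $O(1/n)$ to $Z_j$, and only $O(n^{j-1})$ closed walks of length $j$ repeat a vertex. Hence $Z_j\to\lambda^j\tau_j/j$. Proposition~\ref{prop:estimate}(i) allows us to sum these limits over $j$. Since $\tau_2(G)=\tau_2(F)=1/\delta$, the inequality $R_G(\rho)\ge R_F(\rho)$ yields
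\[ \sum_{j\ge3}\frac{\tau_j(F)-\tau_j(G)}j\,\lambda^j\ge0. \]
This holds for all sufficiently small $\lambda>0$, so the first nonzero coefficient, if any, is positive.
\end{proof}

For $\delta<1/2$, the \emph{bipartite pattern} has two parts of mass $1/2$, with density $2\delta$ between them and $0$ inside them. Its spectrum is $\{1,-1\}$.

\begin{lemma}\label{lem:below}
If $\delta<1/2$, then $\tau_3(G)=0$, $\tau_4(G)\le2$, and $G$ is expanding. If moreover $\delta>2/5$, then $G$ follows the bipartite pattern, with the sides of a maximum cut as its parts.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:walks}, applied to a rival that follows the bipartite pattern, gives $\tau_3(G)=0$ and $\tau_4(G)\le2$. Let $y_1\ge y_2\ge\cdots$ be the eigenvalues of $A_G/d$. Then $y_1\to1$ and $\sum y_i^2\to1/\delta$. As $\tau_3(G)=0$, the negative eigenvalues satisfy $\sum|y_i|^3\ge1-o(1)$. By the Cauchy--Schwarz inequality, they satisfy $\sum y_i^4\ge\delta-o(1)$. Hence $y_2\le(1-\delta)^{1/4}+o(1)$. The second smallest Laplacian eigenvalue is at least $d(1-y_2)$, so at least $d(1-y_2)|S|(n-|S|)/n$ edges leave any set $S$. Thus $G$ is expanding.

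Now let $\delta>2/5$. By Theorem~\ref{thm:removal}, we can make $G$ triangle-free by deleting $o(n^2)$ edges. After also deleting $o(n)$ vertices that lost many edges, the minimum degree exceeds $2n/5$. By Theorem~\ref{thm:aes}, $G$ is close to a bipartite graph. Hence it is close to the subgraph $G'$ formed by a maximum cut, and the degrees force both sides to have $n/2+o(n)$ vertices.

The spectrum of $G'$ is symmetric, its largest eigenvalue is $(1+o(1))d$, and $\tau_4(G')\le2$. So all eigenvalues but the two extreme ones are $o(n)$. The all-ones vector has Rayleigh quotient $(1+o(1))d$. After normalization, it is therefore within $o(1)$ of the top eigenvector. Changing signs on one side gives the bottom eigenvector. Thus $\|A_{G'}-B\|=o(n)$ for the bipartite pattern.
\end{proof}

For $\delta>1/2$, put
\[ r=n-d,\qquad k=\lfloor1/\beta\rfloor\ge2,\qquad\gamma=\{1/\beta\},\qquad\varphi(s)=\lfloor s\rfloor+\{s\}^3. \]
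The function $\varphi$ is continuous. By Theorem~\ref{thm:chase},
\begin{equation}\label{eq:chase}
T(\overline G[S])\le\varphi(|S|/r)\,r^3/6\qquad\text{for every }S\subseteq V.
\end{equation}
The \emph{join pattern}, which is Lo's construction~\cite{Lo2}, has $k-1$ parts of mass $\beta$ and two parts of mass $(1+\gamma)\beta/2$. Its density is $0$ inside each part, $2\gamma/(1+\gamma)$ between the last two parts, and $1$ otherwise.

\begin{lemma}\label{lem:above}
Let $\delta>1/2$, and let $F$ be a rival that follows the join pattern.
\begin{enumerate}
\item $T(G)=T(F)+o(n^3)$ and $T(\overline G)=(k+\gamma^3+o(1))r^3/6$.
\item All but $o(n)$ vertices lie in at most $\bigl((k-1+\gamma)^2-(k-1+\gamma^2)+o(1)\bigr)r^2/2$ triangles of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to errors $o(n)$, the nonzero eigenvalues of $\overline F$ are $r$, taken $k$ times, and $\gamma r$. So $T(\overline F)=(k+\gamma^3+o(1))r^3/6$. By Proposition~\ref{prop:walks} and Theorem~\ref{thm:goodman}, $T(\overline G)\ge T(\overline F)-o(n^3)$. Now (i) follows from~\eqref{eq:chase} and Theorem~\ref{thm:goodman}.

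For (ii) we use an averaging argument of the kind in~\cite{Chase}. Let $y(v)$ count the triangles of $\overline G$ that are not contained in $\Gamma_G(v)$. Since $|\Gamma_G(v)|=(k-1+\gamma+o(1))r$, part (i) and~\eqref{eq:chase} give $y(v)\ge(1-o(1))r^3/6$ for every $v$.

Working in $\overline G$, count the pairs consisting of a vertex $v$ and a triangle that avoids $v$ but contains a neighbor of $v$. Such a pair spans $K_4$, $K_4$ minus an edge, or a triangle with a pendant edge. These graphs contain $4$, $2$ and $1$ such pairs, and have $4$, $2$ and $1$ vertices of degree $3$, respectively. Hence
\[ \sum_vy(v)\le3T(\overline G)+\sum_v\binom{d_{\overline G}(v)}3=(1+o(1))\,nr^3/6. \]
It follows that, for all but $o(n)$ vertices $v$, we have $y(v)=(1+o(1))r^3/6$. For these vertices, $\overline G[\Gamma_G(v)]$ has $(k-1+\gamma^3+o(1))r^3/6$ triangles.

Suppose that this subgraph has $\sigma r^2/2$ edges. Its eigenvalues divided by $r$ lie in $[-1,1]$, and their squares add up to $\sigma$. By convexity, their cubes add up to at most $\lfloor\sigma\rfloor+\{\sigma\}^{3/2}$. This function of $\sigma$ is continuous and strictly increasing, so $\sigma\ge k-1+\gamma^2-o(1)$. The remaining pairs in $\Gamma_G(v)$ correspond to the triangles of $G$ through $v$, which proves (ii).
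\end{proof}

\section{Incompatibility of the conditions}\label{sec:conflict}

We now show that the conditions of Section~\ref{sec:necessary} conflict in the following open subsets of $(0,1)^2$:
\begin{align*}
\Omega_1&=\{(\delta,\eta):\ \delta<1/2,\ \ \alpha<\min\{1/2,\,1-2\delta\}\},\\
\Omega_2&=\{(\delta,\eta):\ 2/5<\delta<1/2,\ \ \alpha\notin\{\delta,1/2\}\},\\
\Omega_3&=\{(\delta,\eta):\ \delta>1/2,\ \ \beta<\eta<1-\beta,\ \ \eta/\beta\notin\mathbb Z,\ \ (1-\eta)/\beta\notin\mathbb Z\},\\
\Omega_4&=\{(\delta,\eta):\ \delta>1/2,\ \ \gamma\ne0,\ \ \gamma/2<\eta/\beta<(1+\gamma)/2\}.
\end{align*}
Every point of $\Omega_2\cup\Omega_3\cup\Omega_4$ turns out to be excluded. In $\Omega_1$, almost all classes have no UMRG, although our argument does not locate the exceptions.

\subsection{Densities below one half}

In $\Omega_1$, the remainder $h$ dictates an eigenvalue of $G$.

\begin{lemma}\label{lem:eigenvalue}
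If $(\delta,\eta)\in\Omega_1$, then $A_G/d$ has an eigenvalue $-\alpha/(1-\alpha)+o(1)$.
\end{lemma}
\begin{proof}
Split $M$ into nearly equal parts $M_1,M_2$, and $N$ into nearly equal parts $N_1,N_2$. Assign density $2\delta/(1-\alpha)$ to the pairs $M_1N_2$ and $M_2N_1$, density $2\delta(1-2\alpha)/(1-\alpha)^2$ to $N_1N_2$, and density $0$ to all other pairs. Since $\alpha<1-2\delta$, this is a connected pattern. By Lemma~\ref{lem:realize}, it is followed by a rival $F$ in which $M$ is independent. The pattern has no triangles, so $T(F)=o(n^3)$.

By Corollary~\ref{cor:local}, $M$ is independent in $G$. Thus $f_F$ and $f_G$ have the same mean $\bar f=\alpha d/(1-\alpha)+o(n)$ on $N$. The pattern gives $Q(F)=|N|\bar f^{\,2}+o(n^3)$. Hence Corollary~\ref{cor:local}(i) implies
\[ \sum_{v\in N}(f_G(v)-\bar f)^2=o(n^3). \]
Let $u$ be the vector equal to $1-\alpha$ on $M$ and $-\alpha$ on $N$. The entries of $A_Gu+\frac{\alpha d}{1-\alpha}u$ are $O(1)$ on $M$ and $f_G(v)-\bar f+o(n)$ at $v\in N$. The norm of this vector is therefore $o(n^{3/2})=o(d\|u\|)$. As $A_G$ is symmetric, the lemma follows.
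\end{proof}

On the other hand, Proposition~\ref{prop:walks} makes the spectrum of $G$ asymptotically independent of $h$. A single spectrum has room for only a few of the dictated eigenvalues.

\begin{proposition}\label{prop:one}
Let $K\subseteq\Omega_1$ be compact. Only $o(n^2)$ classes $\mathcal C_{n,m}$ have their position in $K$ and contain a UMRG.
\end{proposition}
\begin{proof}
Let $\alpha_0>0$ be the minimum of $\alpha$ on $K$, and fix an integer $J>2/\alpha_0^4$. Suppose that, for some $\varepsilon>0$ and infinitely many $n$, there are at least $\varepsilon n^2$ such classes. At least $\varepsilon n$ of them have the same $d$. Among these, choose $J$ classes whose values of $\min\{h,n-h\}$ differ pairwise by at least $\lfloor\varepsilon n/(2J)\rfloor$. Passing to a subsequence, we obtain $J$ dense sequences with the same $n$ and $d$. Their limits lie in $K$ and have distinct values $\alpha_1,\ldots,\alpha_J$ of $\alpha$. Let $G_1,\ldots,G_J$ be the corresponding UMRGs.

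By Lemma~\ref{lem:below}, each $G_i$ is expanding. By Lemma~\ref{lem:repair}, $G_i$ is then close to a rival of $G_{i'}$, for every $i'$. Applying Proposition~\ref{prop:walks} in both directions gives $\tau_j(G_i)=\tau_j(G_{i'})$ for all $j\ge3$.

Let $\nu_i$ be the measure on $[-2,2]$ that places mass $y^4$ at each eigenvalue $y$ of $A_{G_i}/d$, counted with multiplicity. The moments of $\nu_i$ tend to $\tau_4(G_i),\tau_5(G_i),\ldots$. Hence $\nu_1,\ldots,\nu_J$ converge weakly to the same measure $\nu$, whose total mass is at most $2$ by Lemma~\ref{lem:below}. By Lemma~\ref{lem:eigenvalue}, $\nu$ has an atom of mass at least $\alpha_0^4$ at each of the $J$ distinct points $-\alpha_i/(1-\alpha_i)$. This contradicts the choice of $J$.
\end{proof}

In $\Omega_2$, the graph $G$ is nearly bipartite, but its degrees force some edges inside the sides. These edges create more triangles than necessary. The rival below is modeled on Lo's regular graphs with few triangles~\cite{Lo1}.

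\begin{proposition}\label{prop:two}
Every point of $\Omega_2$ is excluded.
\end{proposition}
\begin{proof}
Put $b=1/2-\delta$. Let the vertices of $N$ have degree $d'$ and those of $M$ have degree $d'+\epsilon$, where $\epsilon=\pm1$. For a partition of $V$ into \emph{sides} $U_1,U_2$, the difference between their degree sums is
\begin{equation}\label{eq:difference}
(|U_1|-|U_2|)\,d'+\epsilon\,(|M\cap U_1|-|M\cap U_2|).
\end{equation}
Let $2I$ be the minimum of $\bigl|jd'+\epsilon|M|\bigr|$ over the integers $j\equiv n\pmod2$. Then $I$ is an integer, because $nd'+\epsilon|M|=2m$, and $I\le d'/2$. We may assume that $I/n$ tends to a limit $\iota$. Since $0<\alpha<2\delta$ and $\alpha\ne\delta$, we have $0<\iota\le\delta/2$.

\emph{A rival with few triangles.} Choose sides such that $M\subseteq U_1$ and $|U_1|-|U_2|$ is a minimizing value of $j$. This value is bounded. Let $U$ be the side with the larger prescribed degree sum and $U'$ the other side. Pick $v_0\in U\setminus M$. Join $v_0$ to a set $X$ of $I$ other vertices of $U$ and to a set $Y$ of $d'-I$ vertices of $U'$, always preferring vertices of larger prescribed degree. The degrees still required on $U\setminus\{v_0\}$ and on $U'$ have equal sums. Within each side they differ by at most one.

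The sets $X$, $X'=U\setminus(X\cup\{v_0\})$, $Y$ and $Y'=U'\setminus Y$ have masses $\iota$, $1/2-\iota$, $\delta-\iota$ and $b+\iota$. Assign density $0$ within each side, and put
\[ w_{XY'}=1,\quad w_{XY}=1-\frac b{\delta-\iota},\quad w_{X'Y'}=1-\frac b{1/2-\iota},\quad w_{X'Y}=1-\frac{b(\delta-2\iota)}{(\delta-\iota)(1/2-\iota)}. \]
These four numbers lie in $(0,1]$, and each part misses mass exactly $b$ of the opposite side. So we have a connected pattern. Take a random bipartite graph between $U\setminus\{v_0\}$ and $U'$ with these densities. Correct its number of edges, and then correct its degrees by the moves of Lemma~\ref{lem:repair}, with $u$ and $v$ on the same side. Together with the edges at $v_0$, this gives a rival $F$ in which $M$ is independent. Its triangles correspond to the edges between $X$ and $Y$. By Corollary~\ref{cor:local}, $M$ is independent in $G$ and
\begin{equation}\label{eq:upper}
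T(G)\le T(F)+o(n^2)=\iota(\delta-\iota-b)n^2+o(n^2).
\end{equation}

\emph{A lower bound for $T(G)$.} Now let $U_1,U_2$ be the sides of a maximum cut of $G$. Call an edge \emph{internal} if both its ends lie on one side. By Lemma~\ref{lem:below}, there are $o(n^2)$ internal edges, and any sets $S_1\subseteq U_1$ and $S_2\subseteq U_2$ are joined by $2\delta|S_1||S_2|+o(n^2)$ edges. As $M$ is independent, we may assume that $|M\cap U_2|=o(n)$. The quantity~\eqref{eq:difference} equals $2e_G(U_1)-2e_G(U_2)$, so there are at least $(\iota-o(1))n$ internal edges.

Put $q=\min\{\delta-b,\ 2\delta(\delta-\iota)\}$. We claim that
\begin{equation}\label{eq:lower}
T(G)\ge(q\iota-o(1))n^2.
\end{equation}
Fix $\varepsilon>0$, and let $S$ be the set of vertices incident to more than $\varepsilon n$ internal edges. Then $|S|=o(n)$. Suppose that $v\in S$ is incident to $sn$ internal edges. Since the cut is maximum, $s\le\delta/2+o(1)$. The number of triangles formed by $v$, a neighbor on its own side outside $S$, and a neighbor on the other side is $(2\delta s(\delta-s)+o(1))n^2$. If $s\ge\iota$ for some $v$, then~\eqref{eq:lower} follows, because $s(\delta-s)$ increases on $[0,\delta/2]$.

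Otherwise, each $v\in S$ accounts for at least $(q-o(1))n$ triangles per internal edge at $v$. The ends of an internal edge that avoids $S$ have at least
\[ 2(d-\varepsilon n)-n/2-o(n)=(\delta-b-2\varepsilon-o(1))n \]
common neighbors on the other side. Each triangle counted has exactly one internal edge, and none is counted twice. Hence $T(G)\ge(q-2\varepsilon-o(1))\iota n^2$. As $\varepsilon$ is arbitrary, \eqref{eq:lower} holds.

Finally, $\delta-b>\delta-\iota-b$, and $2\delta(\delta-\iota)=\delta-\iota-2b(\delta-\iota)>\delta-\iota-b$. So~\eqref{eq:lower} contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{Densities above one half}

In $\Omega_3$, the complement of $G$ splits into two pieces, and this costs it triangles.

\begin{proposition}\label{prop:three}
Every point of $\Omega_3$ is excluded.
\end{proposition}
\begin{proof}
Consider the pattern with parts $L$ and $H$ whose density is $1$ between them, $1-\beta/(1-\eta)$ inside $L$, and $1-\beta/\eta$ inside $H$. A rival $F$ that follows it has $e_F(L,H)=|L||H|-o(n^2)$. By Proposition~\ref{prop:local}, $\overline G$ has only $o(n^2)$ edges between $L$ and $H$. Put $s_1=(1-\eta)/\beta$ and $s_2=\eta/\beta$. Lemma~\ref{lem:above}(i) and~\eqref{eq:chase} give
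\[ \varphi(s_1+s_2)\le\varphi(s_1)+\varphi(s_2). \]
However, $\gamma_1=\{s_1\}$ and $\gamma_2=\{s_2\}$ are both positive. If $\gamma_1+\gamma_2\le1$, then $\gamma_1^3+\gamma_2^3<(\gamma_1+\gamma_2)^3$. Otherwise, $\gamma_1^3+\gamma_2^3<1+(\gamma_1+\gamma_2-1)^3$ by strict convexity. In both cases $\varphi(s_1)+\varphi(s_2)<\varphi(s_1+s_2)$, a contradiction.
\end{proof}

In $\Omega_4$, minimizing all triangles is incompatible with minimizing those inside $L$.

\begin{proposition}\label{prop:four}
Every point of $\Omega_4$ is excluded.
\end{proposition}
\begin{proof}
Put $\theta=\eta/\beta$, so that $\gamma/2<\theta<(1+\gamma)/2$. Then $M=H$ and $\alpha=\eta<\beta$. We measure masses in units of $\beta$. For a small constant $\varepsilon\ge0$, define $b_1$ and $b_2$ by
\[ b_1+b_2=1+\gamma+\varepsilon,\qquad b_2-b_1=\frac{\varepsilon(1-\varepsilon)}{\gamma+\varepsilon}. \]
Take $k-2$ \emph{outer} parts of mass $1$, and four parts $C$, $H$, $X$, $Y$ of masses $1-\varepsilon$, $\theta$, $b_1-\theta$, $b_2$. Assign density $0$ inside every part and between $H$ and $X$. Put
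\[ w_{HC}=1-\frac\varepsilon\theta,\qquad w_{XY}=\frac{\gamma+\varepsilon}{b_2},\qquad w_{HY}=\frac{\gamma+\varepsilon+\varepsilon(1-\varepsilon)/\theta}{b_2}, \]
and assign density $1$ to all other pairs. Every part has degree $k-1+\gamma=\delta/\beta$ in these units. For small $\varepsilon$, this is therefore a connected pattern. Let $F_\varepsilon$ be a rival that follows it and in which $H$ is independent.

For $\varepsilon=0$ we have the join pattern, with one of its last two parts split into $H$ and $X$. On average, a vertex of $H$ lies in $\bigl((k-1+\gamma)^2-(k-1+\gamma^2)+o(1)\bigr)r^2/2$ triangles of $F_0$. By Corollary~\ref{cor:local}, $H$ is also independent in $G$. Thus each triangle of $G$ or $F_0$ has at most one vertex in $H$, and the two parts of Lemma~\ref{lem:above} give
\begin{equation}\label{eq:LLL}
T(G[L])\ge T(F_0[L])-o(n^3).
\end{equation}

We now vary $\varepsilon$. The number of edges inside $L$ is fixed, since $H$ is independent. In the pattern, each outer part is independent and completely joined to everything else. So the number of triangles in $L$ that meet an outer part does not depend on $\varepsilon$, up to $o(n^3)$. Up to the same error, the other triangles in $L$ consist of a vertex of $C$ and an edge between $X$ and $Y$. Their number, divided by $r^3$, tends to
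\[ (1-\varepsilon)(b_1-\theta)(\gamma+\varepsilon)=(1-\varepsilon)\Bigl(\frac{\gamma(1+\gamma)}2-\theta\gamma+(\gamma-\theta)\varepsilon+\varepsilon^2\Bigr). \]
The derivative of this expression at $\varepsilon=0$ is $(1-\gamma)(\gamma/2-\theta)<0$. Hence $T(F_\varepsilon[L])\le T(F_0[L])-\Omega(n^3)$ for some fixed $\varepsilon>0$. Together with~\eqref{eq:LLL}, this contradicts Corollary~\ref{cor:local}(iii).
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first prove that an interval of densities contains no UMRG at all, whatever the remainder $h$. We then measure the sets $\Omega_1,\ldots,\Omega_4$ to obtain our main result.

\begin{theorem}\label{thm:window}
For every sufficiently large $n$, there is no UMRG in $\mathcal C_{n,m}$ if $0.4005\binom n2\le m\le0.401\binom n2$.
\end{theorem}
\begin{proof}
Otherwise there is a dense sequence with UMRGs $G$ and with $0.4005\le\delta\le0.401$. Let $\chi(y)=\log(1-y)+y+y^2/2$, which is $O(|y|^3)$ near $0$.

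Suppose that an admissible graph $F$ follows a connected pattern. The eigenvalues in~\eqref{eq:trees} satisfy $\sum_{i\ge2}y_i=-1$ and $\sum_{i\ge2}y_i^2=1/\delta-1+o(1)$. Apart from those converging to the spectrum of the pattern, they are all $o(1)$, and so their total contribution to $\sum\chi(y_i)$ is $o(1)$. Therefore
\[ \log t(F)=\Lambda'+\sum_y\chi(y)+o(1), \]
where $\Lambda'$ depends only on $n$ and $m$, and $y$ runs over the spectrum of the pattern with its simple eigenvalue $1$ omitted. By Lemma~\ref{lem:below}, the sum for $G$ is $\chi(-1)=\log2-1/2<0.1932$.

Now take five parts of mass $1/5$. Assign density $1$ to cyclically consecutive parts, and density $(5\delta-2)/3$ to all other pairs and inside the parts. The spectrum of this pattern consists of $1$ and the numbers $u\cos(2\pi i/5)$ for $1\le i\le4$, where $u=2(1-\delta)/(3\delta)\in[0.995,1]$. For a rival that follows it, the sum is
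\[ 2\log\Bigl(1+\frac u2-\frac{u^2}4\Bigr)-u+\frac{3u^2}4. \]
This function increases on $[0.995,1]$ and exceeds $0.1937$ at $u=0.995$. So the rival has more spanning trees than $G$, contrary to Theorem~\ref{thm:ends}.
\end{proof}

\begin{theorem}\label{thm:main}
Let
\[ \psi(\delta)=\begin{cases}
0&\text{if }0\le\delta\le1/4\text{ or }2/5<\delta\le1/2,\\
4\delta-1&\text{if }1/4<\delta\le2/5,\\
3(1-\delta)/2&\text{if }1/2<\delta\le1.
\end{cases} \]
Fix $0\le\delta_1<\delta_2\le1$. As $n\to\infty$, the number of classes $\mathcal C_{n,m}$ that have density in $[\delta_1,\delta_2]$ and contain a UMRG is at most
\[ \Bigl(\int_{\delta_1}^{\delta_2}\psi(\delta)\,d\delta+o(1)\Bigr)\binom n2. \]
In particular, at least $(0.7675-o(1))\binom n2$ of the nonempty classes $\mathcal C_{n,m}$ contain no UMRG.
\end{theorem}
\begin{proof}
The values of $m$ correspond to the pairs $(d,h)$ with $h\equiv nd\pmod2$. Hence a fixed rectangle of area $a$ in the unit square contains the positions of $(a+o(1))\binom n2$ classes. The density of a class is $d/n+O(1/n)$.

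Let $K$ be a closed rectangle contained in one of $\Omega_1,\ldots,\Omega_4$. If $K\subseteq\Omega_1$, then only $o(n^2)$ classes with position in $K$ contain a UMRG, by Proposition~\ref{prop:one}. In the other cases, Propositions~\ref{prop:two}, \ref{prop:three} and~\ref{prop:four} and compactness show that no such class does once $n$ is large. The open set $\Omega_1\cup\cdots\cup\Omega_4$ can be approximated in area from within by finite unions of such rectangles. It therefore suffices to show that, for almost every $\delta$, its vertical section at $\delta$ has length at least $1-\psi(\delta)$.

For $\delta<1/2$, the section of $\Omega_1$ has length $\min\{1,2-4\delta\}$. For $2/5<\delta<1/2$, the section of $\Omega_2$ has length $1$. For $\delta>1/2$ with $1/\beta\notin\mathbb Z$, the sections of $\Omega_3$ and $\Omega_4$ are disjoint and have lengths $1-2\beta$ and $\beta/2$. This proves the first assertion. The second follows from $\int_0^1\psi=9/200+3/16=0.2325$.
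\end{proof}

\begin{remark}\label{rem:open}
The function $\psi$ is only an upper bound. It measures the positions that our comparisons leave undecided: those with $1/4<\delta\le2/5$ and $\alpha\ge1-2\delta$, and those outside $\Omega_4$ with $\delta>1/2$ and $\alpha\le\beta$. We do not know whether a positive proportion of the classes in these positions contain a UMRG.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Abrego} B.~M. \'Abrego, S. Fern\'andez-Merchant, M.~G. Neubauer, W. Watkins, Trace-minimal graphs and D-optimal weighing designs, \emph{Linear Algebra Appl.} 412 (2006), 161--221.
\bibitem{AES} B. Andr\'asfai, P. Erd\H os, V.~T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.
\bibitem{Archer} K. Archer, C. Graves, D. Milan, Classes of uniformly most reliable graphs for all-terminal reliability, \emph{Discrete Appl. Math.} 267 (2019), 12--29.
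\bibitem{BP} M.~O. Ball, J.~S. Provan, Calculating bounds on reachability and connectedness in stochastic networks, \emph{Networks} 13 (1983), 253--278.
\bibitem{BCS} M. Biskup, L. Chayes, S.~A. Smith, Large-deviations/thermodynamic approach to percolation on the complete graph, \emph{Random Structures Algorithms} 31 (2007), 354--370.
\bibitem{Boesch} F.~T. Boesch, On unreliability polynomials and graph connectivity in reliable network synthesis, \emph{J. Graph Theory} 10 (1986), 339--352.
\bibitem{BLS} F.~T. Boesch, X. Li, C. Suffel, On the existence of uniformly optimally reliable networks, \emph{Networks} 21 (1991), 181--194.
\bibitem{BCKL} C. Borgs, J. Chayes, J. Kahn, L. Lov\'asz, Left and right convergence of graphs with bounded degree, \emph{Random Structures Algorithms} 42 (2013), 1--28.
\bibitem{Brand} R. Brand, R. Cohen, S. Haber, B. Barzel, On the most reliable graphs with fixed redundancy, arXiv:2603.01256.
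\bibitem{BC} J.~I. Brown, D. Cox, Nonexistence of optimal graphs for all terminal reliability, \emph{Networks} 63 (2014), 146--153.
\bibitem{Chase} Z. Chase, The maximum number of triangles in a graph of given maximum degree, \emph{Adv. Comb.} (2020), Paper 10; arXiv:1912.01600.
\bibitem{Chung} F.~R.~K. Chung, \emph{Spectral Graph Theory}, American Mathematical Society, 1997.
\bibitem{Goodman} A.~W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{GJ} H. Guo, M. Jerrum, A polynomial-time approximation algorithm for all-terminal network reliability, \emph{SIAM J. Comput.} 48 (2019), 964--978.
\bibitem{Kelmans} A.~K. Kelmans, On graphs with randomly deleted edges, \emph{Acta Math. Acad. Sci. Hungar.} 37 (1981), 77--88.
\bibitem{LS} L.~F. Landgren, J.~E. Steif, A new framework for identifying most reliable graphs and a correction to the $K_{3,3}$-theorem, arXiv:2407.20217.
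\bibitem{Lo1} A. Lo, Triangles in regular graphs with density below a half, \emph{Combin. Probab. Comput.} 18 (2009), 435--440.
\bibitem{Lo2} A. Lo, Cliques in graphs with bounded minimum degree, \emph{Combin. Probab. Comput.} 21 (2012), 457--482.
\bibitem{Myrvold} W. Myrvold, K.~H. Cheung, L.~B. Page, J.~E. Perry, Uniformly-most reliable networks do not always exist, \emph{Networks} 21 (1991), 417--419.
\bibitem{PR} L. Petingi, J. Rodr\'iguez, A new technique for the characterization of graphs with a maximum number of spanning trees, \emph{Discrete Math.} 244 (2002), 351--373.
\bibitem{Romero} P. Romero, There are finitely many uniformly most reliable graphs of corank 5, arXiv:2412.20684.
\bibitem{RP} P. Romero, L. Petingi, Trace-minimal graphs maximizing the number of spanning trees, arXiv:2610.36127.
\bibitem{RS} P. Romero, M.~D. Safe, Nonexistence of uniformly most reliable graphs of least corank, arXiv:2303.00813.
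\bibitem{RuSz} I.~Z. Ruzsa, E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978, 939--945.
\bibitem{Wang} G. Wang, A proof of Boesch's conjecture, \emph{Networks} 24 (1994), 277--284.
\end{thebibliography}

\end{document}
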